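\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\title{Almost disjointness and orthogonality in the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E75, 46L05}
\keywords{maximal almost disjoint family, Calkin algebra, cardinal invariants, Mathias--Prikry forcing}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
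\newcommand{\V}{\mathbf{V}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\fin}{[\omega]^{<\omega}}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\begin{abstract}
We compare the almost disjointness number $\fa$ with its analogue $\fa^*$ for orthogonal families of projections in the Calkin algebra. We show that $\fa^* = \aleph_1 < \fa = \aleph_2$ is consistent, so the two cardinals are not provably equal. The same method separates $\fa$ from the least size of an uncountable maximal antichain modulo the density zero ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The projections of the Calkin algebra form a noncommutative counterpart of $\mathcal{P}(\omega)/\mathrm{fin}$, and Wofsey~\cite{W} began the study of their cardinal invariants. This paper concerns the counterpart of the almost disjointness number. We first fix some terminology. A family of infinite subsets of $\omega$ is \emph{almost disjoint}, or \emph{a.d.}, if any two of its members have finite intersection. An infinite a.d.\ family that is maximal under inclusion is a \emph{MAD family}, and $\fa$ is the least size of such a family. As usual, $\fb$, $\fd$ and $\fs$ are the bounding, dominating and splitting numbers.

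The Calkin algebra is the quotient of the bounded operators on $\ell^2(\omega)$ by the compact ones. Each of its nonzero projections lifts to a projection of infinite rank. Two projections $p$ and $q$ have orthogonal images in the quotient exactly when $pq$ is compact, in which case they are called \emph{almost orthogonal}.

\begin{Def}[Wofsey \cite{W}]
$\fa^*$ is the least size of an infinite maximal family of pairwise almost orthogonal projections of infinite rank on $\ell^2(\omega)$.
\end{Def}

Like $\fa$, this cardinal is uncountable; see \cite{W, F} for background. An a.d.\ family gives an almost orthogonal family of diagonal projections, but maximality may be lost in the passage~\cite{W}. So there is no evident inequality between $\fa$ and $\fa^*$. The consistency results of Wofsey~\cite{W} and Bice~\cite{Bi} show $\fa^*$ behaving like $\fa$, and to our knowledge the question whether the two are equal has remained open.

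We answer it by proving that $\fa^* = \aleph_1 < \fa = \aleph_2$ is consistent relative to ZFC (Theorem~\ref{thm:main}). Informally, the difference is that a vector can be shared among many orthogonal projections, while an integer is either in a set or not. An ultrafilter can therefore avoid every member of a given MAD family and still stay close to a prescribed family of projections. In our model $\fb = \aleph_1$ and $\fs = \aleph_2$. This contrasts with the almost disjointness numbers of the Fubini powers of the ideal of finite sets, which Raghavan and Stepr\=ans~\cite{RS} showed to be at least $\min\{\fa, \fs\}$. By the recent theorem of Pelayo-G\'omez~\cite{PG} that $\fd = \aleph_1$ implies $\fa = \aleph_1$, any model of $\fa^* < \fa$ must have $\fd > \aleph_1$.

Our method comes from Brendle and Raghavan~\cite{BR}. Building on the proofs of the consistency of $\fb < \fa$ by Shelah~\cite{Sh} and Brendle~\cite{Br}, they destroy a MAD family by Mathias--Prikry forcing with a sufficiently generic ultrafilter. This is an increasing union of $F_\sigma$ filters, and compactness is used to turn each requirement into such a filter. In Section 6 of the same paper they build a filter so that a hitting property is preserved on a club of indices. We combine these two ideas. The poset of $F_\sigma$ filters goes back to Laflamme~\cite{La}, and its version relative to a MAD family is also used by Guzm\'an and Kalajdzievski~\cite{GK}. The analysis of names by families of finite sets follows Hru\v{s}\'ak and Minami~\cite{HM}. The property of projections that we preserve strengthens an analogue of the Shelah--Stepr\=ans property of MAD families, for which see~\cite{BGHR}.

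In Section~\ref{sec:family} we define this property and obtain from $\CH$ a family that has it. In Section~\ref{sec:ultrafilter} we construct the ultrafilters. The new ingredient is in Lemmas~\ref{lem:division} and~\ref{lem:absorb}, where vectors are divided into many small orthogonal pieces. The iteration is carried out in Section~\ref{sec:model}.

In Section~\ref{sec:density} we treat the ideal $\Z$ of sets of asymptotic density zero. Farkas and Soukup~\cite{FS} proved that $\fb \leq \bar{\fa}(\Z) \leq \fa$, where $\bar{\fa}(\Z)$ is the least size of an uncountable maximal antichain in $\mathcal{P}(\omega)/\Z$. We show that the second inequality can be strict.

\section{A family of projections}\label{sec:family}

We work in the complex space $\ell^2(\omega)$ with its standard basis $\langle e_n : n \in \omega\rangle$. Let $Q_n$ be the projection onto the span of $\{e_i : i < n\}$. Let $D$ be the countable set of finitely supported vectors of norm at most $1$ whose coordinates are algebraic numbers. If $C$ is a compact operator with $\|C\| \leq 1$ and $v \in D$, then
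\begin{equation}\label{eq:compact}
\|Cv\| \leq \|C(1 - Q_n)\| + \|Q_n v\|, \qquad \text{and} \qquad \lim_n \|C(1-Q_n)\| = 0.
\end{equation}

\begin{Def}
A \emph{block projection} is the projection onto the closed span of an infinite orthonormal set $b \subseteq D$, called its \emph{basis}, such that each integer lies in the support of only finitely many vectors of $b$. A \emph{block family} is a sequence $\langle p_\alpha : \alpha < \delta \rangle$ of block projections, where $\delta \leq \omega_1$, such that for $\alpha < \beta < \delta$ all but finitely many vectors in the basis of $p_\beta$ are orthogonal to $\ran p_\alpha$.
\end{Def}

The last condition is symmetric in $\alpha$ and $\beta$, and it makes $p_\alpha p_\beta$ an operator of finite rank. Given countably many members of a block family, we can therefore delete finitely many vectors from each basis so that the resulting projections $p'_\alpha$ are pairwise orthogonal. We call this \emph{trimming}.

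For a finite set $E \subseteq \delta$, let $r_{E,n}$ be the projection onto the closed span of the ranges of $Q_n$ and of the $p_\alpha$, $\alpha \in E$. Write $r_E$ for $r_{E,0}$. After trimming, $r_{E,n}$ is the sum of the $p'_\alpha$, $\alpha \in E$, and of the projection onto a space spanned by finitely many vectors from $D$. Hence $r_{E,n}$ maps $D$ into $D$, and it differs from $\sum_{\alpha \in E} p_\alpha$ by an operator of finite rank.

\begin{Def}\label{def:free}
Let $\langle p_\alpha : \alpha < \omega_1 \rangle$ be a block family. A \emph{test} is a pair $\tau = (F,n)$ with $F \in [\omega_1]^{<\omega}$ and $n \in \omega$. Put
\begin{align*}
S_\tau &= \{v \in D : \|Q_n v\| \leq 2^{-n} \text{ and } \|p_\alpha v\| \leq 2^{-n} \text{ for all } \alpha \in F\},\\
T_{\delta,n} &= \{v \in D : \|Q_n v\| \leq 2^{-n} \text{ and } \|v - p_\delta v\| \leq 2^{-n}\}.
\end{align*}
A set $X \subseteq [D]^{<\omega}$ is \emph{free} if for every test $\tau$ some $w \in X$ is included in $S_\tau$. For a projection $R$, $\delta < \omega_1$ and $n \in \omega$, let
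\[
X[R,\delta,n] = \{w \cap \ker R : w \in X \text{ and } w \cap \ran R \subseteq T_{\delta,n}\}.
\]
\end{Def}

Thus $X[R,\delta,n]$ is free if and only if for every test $\tau$ some $w \in X$ is included in
\[
\Phi(R,\delta,n,\tau) = \{v \in D : (v \in \ran R \Rightarrow v \in T_{\delta,n}) \wedge (v \in \ker R \Rightarrow v \in S_\tau)\}.
\]
The tests are directed under the coordinatewise order, and all of these sets decrease as $n$ and $\tau$ increase. By \eqref{eq:compact},
\begin{equation}\label{eq:fresh}
\text{if } \tau = (F,n) \text{ and } \delta \notin F, \text{ then } T_{\delta,m} \subseteq S_\tau \text{ for all large } m.
\end{equation}

\begin{Lemma}\label{lem:ground}
Assume $\CH$. There is a block family $\langle p_\alpha : \alpha < \omega_1\rangle$ with the following property. If $X$ is free and $R$ is a projection, then for all but countably many $\delta$, the set $X[R,\delta,n]$ is free for every $n$.
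\end{Lemma}

\begin{proof}
Enumerate the subsets of $[D]^{<\omega}$ as $\langle X_\alpha : \alpha < \omega_1 \rangle$ and the projections as $\langle R_\alpha : \alpha < \omega_1 \rangle$. Call $X$ \emph{$\delta$-free} if it satisfies the definition of freeness for all tests $(F,n)$ with $F \subseteq \delta$. Along with the $p_\delta$ we define an increasing continuous sequence of countable sets $\LL_\delta$, where the members of $\LL_\delta$ are $\delta$-free. The only member of $\LL_0$ is $\{\{e_n\} : n \in \omega\}$.

At stage $\delta$, list the pairs in $\LL_\delta \times (\{0,1\} \cup \{R_\alpha : \alpha < \delta\})$ in type $\omega$, each infinitely often. Write $\delta$ as the union of an increasing sequence of finite sets $F_k$. We choose finite sets $w_k \subseteq D$ and projections $q_k$ with finite bases in $D$.

Let $(X,R)$ be the $k$th pair and let $\varepsilon = 2^{-k}$. Take $n_k \geq k$ beyond the supports of all vectors chosen so far, and put $r = r_{F_k,n_k}$. As $X$ is $\delta$-free, \eqref{eq:compact} gives $w_k \in X$ such that $\|rv\| \leq \varepsilon$ for all $v \in w_k$. Write $v' = v - rv$, let $P$ be the projection onto the span of $\{v' : v \in w_k\}$, and put $C = PRP$. For $v \in w_k$ we have
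\[
\|v' - Cv'\| \leq \varepsilon \ \text{ if } Rv = v, \qquad \|Cv'\| \leq \varepsilon \ \text{ if } Rv = 0.
\]
Let $q \leq P$ be the spectral projection of $C$ for the interval $[1/2,1]$. Then $\|v' - qv'\| \leq 2\|v' - Cv'\|$ and $\|qv'\| \leq 2\|Cv'\|$. Since $\ran P$ is spanned by vectors from $D$, there is a projection $q_k \leq P$ with an orthonormal basis in $D$ such that $\|q_k - q\| \leq \varepsilon$.

Let $p_\delta = \sum_k q_k$. The $q_k$ are supported on disjoint intervals, and $q_k p_\alpha = 0$ for $\alpha \in F_k$. For $v \in w_k$ we have $q_k v = q_k v'$ and $\|(p_\delta - q_k)v\| \leq \|Q_{n_k}v\| \leq \varepsilon$. Consequently, for $v \in w_k$,
\begin{itemize}
\item $\|Q_k v\| \leq 2^{-k}$, and $\|p_\alpha v\| \leq 2^{-k}$ for $\alpha \in F_k$;
\item $\|v - p_\delta v\| \leq 5 \cdot 2^{-k}$ if $Rv = v$;
\item $\|p_\delta v\| \leq 5 \cdot 2^{-k}$ if $Rv = 0$.
\end{itemize}
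Applied to the member of $\LL_0$ and $R = 1$, this shows that $p_\delta$ has infinite rank. So we still have a block family. Moreover, $X[R,\delta,n]$ is $(\delta+1)$-free for every listed pair $(X,R)$ and every $n$. Let $\LL_{\delta+1}$ consist of these sets, together with $X_\delta$ if it is $(\delta+1)$-free. We have $\LL_\delta \subseteq \LL_{\delta+1}$ because $X[0,\delta,n] = X$.

At the end, every member of $\bigcup_\delta \LL_\delta$ is free. If $X_\alpha$ is free and $\delta > \alpha,\beta$, then $X_\alpha[R_\beta,\delta,n] \in \LL_{\delta+1}$ for all $n$.
\end{proof}

For the rest of this section and the next two, fix a ground model $\V$ of $\CH$ and a block family $\langle p_\alpha : \alpha < \omega_1\rangle \in \V$ as in Lemma~\ref{lem:ground}. Let $\RR$ be the set of projections of $\V$, which we identify with their matrices. For $R \in \RR$, the sets $\Phi(R,\delta,n,\tau)$ do not change in forcing extensions.

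\begin{Def}
In a ccc extension of $\V$, let $(\star)$ be the following statement. For every free $X$ and every $R \in \RR$, there is a club of $\delta < \omega_1$ such that $X[R,\delta,n]$ is free for every $n$.
\end{Def}

Here $X$ ranges over sets in the extension, while $R$ comes from $\V$. Of course, $(\star)$ holds in $\V$.

\begin{Lemma}\label{lem:maximal}
If $(\star)$ holds, then $\{p_\alpha : \alpha < \omega_1\}$ is a maximal almost orthogonal family.
\end{Lemma}

\begin{proof}
Suppose that $q$ is a projection of infinite rank and every $p_\alpha q$ is compact. Choose an orthonormal sequence $\langle u_k : k \in \omega \rangle$ in $\ran q$, and $v_k \in D$ with $\|u_k - v_k\| \leq 2^{-k-1}$. Then $\lim_k \|p_\alpha v_k\| = 0$ for each $\alpha$, and $\lim_k \|Q_n v_k\| = 0$ for each $n$. So $\{\{v_k\} : k \in \omega\}$ is free. By $(\star)$ with $R = 1$, there are $\delta$ and integers $k_n$ such that $v_{k_n} \in T_{\delta,n}$ for all $n$. The bound on $\|Q_n v_{k_n}\|$ implies that $k_n \to \infty$. Hence $\|p_\delta v_{k_n}\| \to 1$, a contradiction.
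\end{proof}

\section{Building the ultrafilter}\label{sec:ultrafilter}

Throughout this section we work in a ccc extension of $\V$ in which $(\star)$ holds, and we fix a MAD family $\A$. All filters are proper filters on $\omega$ that contain the cofinite sets. For a filter $\G$, let $\overline{\G}$ be the compact space of ultrafilters extending $\G$. We write $\G + B$ for the filter generated by $\G \cup \{B\}$. A \emph{cluster point} of a sequence of ultrafilters $\U_i$ is an ultrafilter each of whose members belongs to $\U_i$ for infinitely many $i$.

An ultrafilter is \emph{good} if it is disjoint from $\A$. The good ultrafilters form a nonempty closed set. A \emph{condition} is an $F_\sigma$ filter that extends to a good ultrafilter. By compactness, the union of a countable chain of conditions is a condition.

\begin{Def}
A \emph{term} is a set $\Y \subseteq \fin \times [D]^{<\omega}$. If $(s,w) \in \Y$, we call $s$ its \emph{stem}.
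\begin{enumerate}
\item An ultrafilter $\U$ \emph{sees} a set $\Phi \subseteq D$ \emph{in} $\Y$ if for every $B \in \U$ there is $(s,w) \in \Y$ with $s \subseteq B$ and $w \subseteq \Phi$.
\item $\Y$ is \emph{free for} $\U$ if $\U$ sees $S_\tau$ in $\Y$ for every test $\tau$.
\item A filter $\G$ \emph{secures} $\Y$ if $\Y$ is free for every member of $\overline{\G}$, good or not.
\item $\Y[R,\delta,n] = \{(s, w \cap \ker R) : (s,w) \in \Y \text{ and } w \cap \ran R \subseteq T_{\delta,n}\}$.
\end{enumerate}
\end{Def}

So $\Y[R,\delta,n]$ is free for $\U$ if and only if $\U$ sees $\Phi(R,\delta,n,\tau)$ in $\Y$ for all $\tau$. In particular, $\Y[1,\delta,n]$ is free for $\U$ if and only if $\U$ sees $T_{\delta,n}$ in $\Y$.

Note that $\U$ sees $\Phi$ in $\Y$ exactly when $\U$ includes the compact set
\[
\{B \subseteq \omega : B \cap s \neq \emptyset \text{ for all } (s,w) \in \Y \text{ with } w \subseteq \Phi\}.
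\]
This has two consequences. First, seeing and freeness are closed properties of $\U$. Second, suppose that $\G \subseteq \U$ is an $F_\sigma$ filter and that $\U$ sees $\Phi_j$ in $\Y_j$ for each $j \in \omega$. Adding the corresponding compact sets to $\G$ gives an $F_\sigma$ filter $\G' \subseteq \U$ such that \emph{every} member of $\overline{\G'}$ sees $\Phi_j$ in $\Y_j$ for each $j$. We say that $\G'$ \emph{locks} these requirements. If $\U$ is good, then $\G'$ is a condition.

The first lemma transfers $(\star)$ to terms. It takes no account of $\A$.

\begin{Lemma}\label{lem:transfer}
Let $\G$ be an $F_\sigma$ filter and let $R \in \RR$. Suppose that the terms $\Y_j$, $j \in \omega$, are all free for some $\U \in \overline{\G}$. Then for club many $\delta$ there is $\U' \in \overline{\G}$ for which all the terms $\Y_j[R,\delta,n]$, $j,n \in \omega$, are free.
\end{Lemma}

\begin{proof}
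Write $\G$ as an increasing union of compact sets $K_m$. Call a sequence of finite sets $Y_j \subseteq \Y_j$, $j \leq m$, \emph{$m$-large} if whenever a member of $K_m$ is covered by sets $P_0,\dotsc,P_m$, a single $P_l$ includes, for each $j \leq m$, the stem of some element of $Y_j$. Let $X_m$ consist of the sets
\[
\bigcup \{w : (s,w) \in Y_0 \cup \dotsb \cup Y_m\},
\]
where $\langle Y_j : j \leq m \rangle$ is $m$-large.

We claim that $X_m$ is free. Fix a test $\tau$. The tuples $(B,P_0,\dotsc,P_m)$ with $B \in K_m$ and $B \subseteq P_0 \cup \dotsb \cup P_m$ form a compact space. In each tuple some $P_l$ belongs to $\U$. That $P_l$ includes stems $s_j$ of elements $(s_j,w_j) \in \Y_j$ with $w_j \subseteq S_\tau$, for $j \leq m$. Including these finitely many stems is an open condition on $P_l$. A finite subcover now gives an $m$-large sequence, and its member of $X_m$ is included in $S_\tau$.

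By $(\star)$, there is a club of $\delta$ such that all $X_m[R,\delta,n]$ are free. Fix such a $\delta$, fix $n$ and $\tau$, and put $\Phi = \Phi(R,\delta,n,\tau)$. Call $P \subseteq \omega$ \emph{bad} if there is $j$ such that no $(s,w) \in \Y_j$ satisfies $s \subseteq P$ and $w \subseteq \Phi$. Every $X_m$ has an element included in $\Phi$. Taking $m$ large, we conclude that no member of $\G$ is covered by finitely many bad sets. So some ultrafilter in $\overline{\G}$ contains no bad set, which means that it sees $\Phi$ in every $\Y_j$. As $n$ and $\tau$ vary, we obtain a downward directed family of nonempty closed subsets of $\overline{\G}$. Let $\U'$ be in its intersection.
\end{proof}

Since clubs can be intersected, Lemma~\ref{lem:transfer} provides a common $\delta$ for countably many filters. We will use this together with the next observation.

\begin{Lemma}\label{lem:witness}
For every condition $\G$ there are $F_\sigma$ filters $\G^i \supseteq \G$, $i \in \omega$, such that whenever $\U_i \in \overline{\G^i}$ for all $i$, every cluster point of $\langle \U_i : i \in \omega\rangle$ is good.
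\end{Lemma}

\begin{proof}
If there are distinct $a_i \in \A$, $i \in \omega$, each meeting every member of $\G$, let $\G^i = \G + a_i$. A member of $\A$ then belongs to at most one $\U_i$. Otherwise let $a$ be the union of the finitely many members of $\A$ that meet every member of $\G$, and let $\G^i = \G + (\omega \setminus a)$. This is a proper filter because $\G$ is a condition, and all ultrafilters extending it are good.
\end{proof}

If $\G$ secures a term, then these two lemmas yield good ultrafilters that see the sets $T_{\delta,n}$ in it. The difficulty is to secure a term that is only known to be free for some good ultrafilter. This is where we use the fact that vectors can be divided.

\begin{Def}
Let $\eta > 0$. An \emph{$\eta$-division} of a term $\Y$ consists of pairwise orthogonal projections $R_0,\dotsc,R_{N-1} \in \RR$ and a term $\Y'$ such that the following hold for every $(s,w') \in \Y'$.
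\begin{enumerate}
\item $w' \subseteq \bigcup_{k<N} \ran R_k$, and every vector in $w'$ has norm at most $\eta$.
\item There is $(s,w) \in \Y$, with the same stem, such that every $v \in w$ is within distance $\eta$ of a sum $\sum_{k<N} u_k$ with $u_k \in w' \cap \ran R_k$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{lem:division}
Let $\G$ be a condition and let $\eta > 0$. If $\Y$ is free for some good $\U \in \overline{\G}$, then $\Y$ has an $\eta$-division whose term $\Y'$ is free for some good member of $\overline{\G}$.
\end{Lemma}

\begin{proof}
We choose ordinals $\delta_0 < \delta_1 < \dotsb$ and ultrafilters $\U_j \in \overline{\G}$ such that $\U_j$ sees $T_{\delta_j,m}$ in $\Y$ for every $m$, and each member of $\A$ belongs to at most one $\U_j$. At step $j$, let $a$ be the union of the finitely many members of $\A$ that belong to earlier ultrafilters. Then $\G + (\omega \setminus a) \subseteq \U$, and we apply Lemma~\ref{lem:transfer} to this filter with $R = 1$. Let $\U'$ be a cluster point of the $\U_j$. It is good.

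Take $N$ with $N^{-1/2} \leq \eta$, and a countable ordinal $\gamma$ above all the $\delta_j$. The following choices depend only on $N$ and $\gamma$, and we make them in $\V$. Fix an injection $\iota : \gamma \times N \to \omega_1$ with $\iota(\alpha,0) = \alpha$. Trim the projections indexed by its range, and let $L$ be the closed span of the spaces $\ran p'_\alpha$, $\alpha < \gamma$. For $l < N$, let $J_l$ be an isometry defined on $L$ that maps the basis of $p'_\alpha$ onto the basis of $p'_{\iota(\alpha,l)}$ for each $\alpha < \gamma$. We take $J_0$ to be the identity. With $\zeta = e^{2\pi i/N}$, put
\[
I_k = \frac{1}{N} \sum_{l<N} \zeta^{kl} J_l \qquad (k < N).
\]
The $J_l$ have pairwise orthogonal ranges. It follows that the operators $\sqrt{N}\, I_k$ are isometries with pairwise orthogonal ranges, and that $\sum_{k<N} I_k = J_0$. Let $R_k \in \RR$ be the projection onto the range of $I_k$.

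Let $\Y'$ consist of the pairs
\[
\bigl(s, \{I_k p'_{\delta_j} v : v \in w,\ k < N\}\bigr),
\]
where $(s,w) \in \Y$, $j \in \omega$, and $\|v - p'_{\delta_j}v\| \leq \eta$ for all $v \in w$. The vectors displayed belong to $D$, and we have an $\eta$-division of $\Y$.

To see that $\Y'$ is free for $\U'$, fix $B \in \U'$ and a test $\tau = (F,n)$. Choose $j$ such that $B \in \U_j$ and $\iota(\delta_j,l) \notin F$ for all $l < N$. The operators
\[
p_{\delta_j} - p'_{\delta_j}, \qquad Q_n I_k p'_{\delta_j}, \qquad p_\alpha I_k p'_{\delta_j} \qquad (\alpha \in F,\ k < N)
\]
have finite rank. By \eqref{eq:compact}, for large $m$ every $v \in T_{\delta_j,m}$ satisfies $\|v - p'_{\delta_j}v\| \leq \eta$ and $I_k p'_{\delta_j}v \in S_\tau$ for all $k < N$. There is $(s,w) \in \Y$ with $s \subseteq B$ and $w \subseteq T_{\delta_j,m}$, and it gives the required element of $\Y'$.
\end{proof}

\begin{Lemma}\label{lem:absorb}
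Let $\G$ be a condition and let $\eta > 0$. If $\Y$ is free for some good member of $\overline{\G}$, then there are a finite $E \subseteq \omega_1$ and a good $\U' \in \overline{\G}$ such that for every $n$, $\U'$ sees in $\Y$ the set
\[
\{v \in D : \|v - r_E v\| \leq \eta \text{ and } \|Q_n v\| \leq \eta\}.
\]
\end{Lemma}

\begin{proof}
Take an $(\eta/3)$-division $R_0,\dotsc,R_{N-1},\Y'$ as in Lemma~\ref{lem:division}. Let $i \leq N$ be the largest number for which there are ordinals $\beta_0,\dotsc,\beta_{i-1}$ and a good $\U \in \overline{\G}$ such that all the terms
\[
\W_n = \Y'[R_0,\beta_0,n] \dotsm [R_{i-1},\beta_{i-1},n] \qquad (n \in \omega)
\]
are free for $\U$. The value $i = 0$ qualifies, with $\W_n = \Y'$. Fix such ordinals and such a $\U$. An element of $\W_n$ arises from some $(s,w') \in \Y'$ with $w' \cap \ran R_k \subseteq T_{\beta_k,n}$ for all $k < i$, by retaining the vectors in $\bigcup_{k \geq i} \ran R_k$.

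We will find a good $\U' \in \overline{\G}$ and extend the list of ordinals $\beta_k$ to all $k \in N \setminus \{i\}$ so that the following holds.
\begin{itemize}
\item[$(\dagger)$] For every $n$ and every $B \in \U'$, there is $(s,w') \in \Y'$ such that $s \subseteq B$ and $w' \cap \ran R_k \subseteq T_{\beta_k,n}$ for all $k \in N \setminus \{i\}$.
\end{itemize}
If $i = N$, then $\U' = \U$ works. So assume that $i < N$, and put
\[
\W'_n = \{(s, w \cap \ker R_i) : (s,w) \in \W_n\}.
\]

Let $a$ be a finite union of members of $\A$. Apply Lemma~\ref{lem:transfer} to the filter $\G + (\omega \setminus a)$, the terms $\W_n$ and the projection $R_i$. We get an ordinal $\beta$ and an ultrafilter extending this filter for which all $\W_n[R_i,\beta,n]$ are free. By the maximality of $i$, this ultrafilter is not good, so it contains a member of $\A$ not used in forming $a$. Also, all the terms $\W'_n$ are free for it, because $\W_n[R_i,\beta,n] \subseteq \W'_n$.

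Repeating this, we obtain distinct sets $a_j \in \A$, $j \in \omega$, such that for each $j$ all the $\W'_n$ are free for some ultrafilter extending $\G + a_j$. Now apply Lemma~\ref{lem:transfer} with $R = 1$ to these countably many filters. There are a single ordinal $\beta^*$ and ultrafilters $\U_j \supseteq \G + a_j$ that see $T_{\beta^*,n}$ in $\W'_n$ for every $n$. Let $\U'$ be a cluster point of the $\U_j$. It is good, and it also sees $T_{\beta^*,n}$ in $\W'_n$ for every $n$. Thus $(\dagger)$ holds with $\beta_k = \beta^*$ for $i < k < N$.

Let $E = \{\beta_k : k \in N \setminus \{i\}\}$. Given $n$ and $B \in \U'$, take $(s,w')$ as in $(\dagger)$ and a corresponding $(s,w) \in \Y$. Each $v \in w$ is within $\eta/3$ of a sum $\sum_{k<N} u_k$ with $u_k \in w' \cap \ran R_k$. For $k \neq i$ we have $u_k \in T_{\beta_k,n}$, so $\|u_k - r_E u_k\|$ and $\|Q_n u_k\|$ are at most $2^{-n}$. The remaining summand, if there is one, has norm at most $\eta/3$. Hence both $\|v - r_E v\|$ and $\|Q_n v\|$ are at most $2\eta/3 + N 2^{-n}$. This proves the lemma for all large $n$, and therefore for all $n$.
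\end{proof}

\begin{Lemma}\label{lem:secure}
For every condition $\G$ and every term $\Y$ there is a condition $\G' \supseteq \G$ such that either $\G'$ secures $\Y$, or $\Y$ is not free for any good member of $\overline{\G'}$.
\end{Lemma}

\begin{proof}
Assume that no extension of $\G$ satisfies the second alternative. We construct increasing sequences of conditions $\G_k$ and finite sets $E_k$, starting with $\G_0 = \G$ and $E_0 = \emptyset$.

Given $\G_k$ and $E_k$, the term $\Y$ is free for some good member of $\overline{\G_k}$. So is the subterm consisting of those $(s,w) \in \Y$ with $\|p_\alpha v\| \leq 2^{-k}$ for all $v \in w$ and $\alpha \in E_k$. Apply Lemma~\ref{lem:absorb} to this subterm with $\eta = 2^{-k}$, and enlarge the resulting finite set to $E_{k+1} \supseteq E_k$. Let $\Theta_{k,n}$ be the set of $v \in D$ such that the numbers
\[
\|v - r_{E_{k+1}}v\|, \qquad \|Q_n v\|, \qquad \|p_\alpha v\| \quad (\alpha \in E_k)
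\]
are all at most $2^{-k}$. Some good member of $\overline{\G_k}$ sees every $\Theta_{k,n}$, $n \in \omega$, in $\Y$. Let $\G_{k+1} \supseteq \G_k$ be a condition that locks this.

Put $\G' = \bigcup_k \G_k$. Given a test $(F,m)$, choose $k \geq m+2$ with $F \cap E_{k+1} \subseteq E_k$. For $\alpha \in F \setminus E_k$ the operator $p_\alpha r_{E_{k+1}}$ is compact. By \eqref{eq:compact}, if $n \geq m$ is large enough, then $\|p_\alpha v\| \leq 3 \cdot 2^{-k}$ for all such $\alpha$ and all $v \in \Theta_{k,n}$. Thus $\Theta_{k,n} \subseteq S_{(F,m)}$. It follows that $\G'$ secures $\Y$.
\end{proof}

The next lemma is the reason why $(\star)$ was formulated for arbitrary $R \in \RR$.

\begin{Lemma}\label{lem:separate}
Suppose that a condition $\G$ secures $\Y$. For all $R \in \RR$ and $\xi < \omega_1$ there are $\gamma > \xi$ and a condition $\G' \supseteq \G$ that secures $\Y[R,\gamma,n]$ for every $n$.
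\end{Lemma}

\begin{proof}
Let $R' = 1 - R$, and take filters $\G^i$ as in Lemma~\ref{lem:witness}. We choose ordinals $\beta_0 < \beta_1 < \dotsb$ and ultrafilters $\U_i^k \in \overline{\G^i}$ such that the terms
\[
\W_{j,n} = \Y[R',\beta_j,n] \qquad (j < k,\ n \in \omega)
\]
are free for $\U_i^k$. The $\U_i^0$ are arbitrary. Suppose that the $\U_i^k$ are given. Since $\G$ secures $\Y$, the term $\Y$ is also free for each of them. Apply Lemma~\ref{lem:transfer} to each $\G^i$, with the projection $R'$ and the terms $\Y$ and $\W_{j,n}$ for $j < k$ and $n \in \omega$. Choose $\beta_k$ in all the resulting clubs and above the earlier $\beta_j$. The vectors occurring in $\W_{j,n}$ lie in $\ker R'$, so $\W_{j,n}[R',\beta_k,m] = \W_{j,n}$. Hence the ultrafilters provided by the lemma can serve as the $\U_i^{k+1}$.

For each $i$, all the $\W_{j,n}$ are free for any cluster point of $\langle \U_i^k : k \in \omega \rangle$. Apply Lemma~\ref{lem:transfer} once more, with the projection $1$. We get $\gamma > \xi$ and ultrafilters $\U_i \in \overline{\G^i}$ that see $T_{\gamma,m}$ in $\W_{j,m}$ for all $j$ and $m$. In other words, each $\U_i$ sees in $\Y$ all the sets
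\[
\Xi_{j,m} = \{v \in D : (v \in \ran R \Rightarrow v \in T_{\gamma,m}) \wedge (v \in \ker R \Rightarrow v \in T_{\beta_j,m})\}.
\]
So does a cluster point of the $\U_i$, and that ultrafilter is good. Let $\G' \supseteq \G$ be a condition that locks these countably many requirements.

Given $n$ and a test $\tau$, use \eqref{eq:fresh} to find $j$ and $m \geq n$ with $T_{\beta_j,m} \subseteq S_\tau$. Then $\Xi_{j,m} \subseteq \Phi(R,\gamma,n,\tau)$. So $\G'$ secures $\Y[R,\gamma,n]$.
\end{proof}

\begin{Theorem}\label{thm:ultrafilter}
Assume $\CH$ in addition to $(\star)$. There is a good ultrafilter $\U$ with the following property. If $\Y$ is free for $\U$ and $R \in \RR$, then for club many $\delta$, the term $\Y[R,\delta,n]$ is free for $\U$ for every $n$.
\end{Theorem}

\begin{proof}
Enumerate all terms as $\langle \Y_\alpha : \alpha < \omega_1 \rangle$. We build an increasing sequence of conditions $\langle \G_\alpha : \alpha < \omega_1 \rangle$, beginning with the cofinite filter. There are $\aleph_1$ tasks of the following three kinds, and we arrange that each is performed at unboundedly many successor steps $\alpha \to \alpha+1$.
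\begin{enumerate}
\item Given $B \subseteq \omega$, put $B$ or $\omega \setminus B$ into $\G_{\alpha+1}$.
\item Given a term $\Y$, choose $\G_{\alpha+1}$ by Lemma~\ref{lem:secure}.
\item Given a term $\Y$ and $R \in \RR$, choose $\G_{\alpha+1}$ by Lemma~\ref{lem:separate} with $\xi = \alpha$, provided that $\G_\alpha$ secures $\Y$. Otherwise let $\G_{\alpha+1} = \G_\alpha$.
\end{enumerate}

To describe the limit steps, let $\mathcal{S}_\beta$ be the set of those $\Y_\alpha$, $\alpha < \beta$, that are secured by $\G_\beta$. Let $Z_{\beta,\delta}$ be the set of good members of $\overline{\G_\beta}$ that see every $T_{\delta,n}$, $n \in \omega$, in every term from $\mathcal{S}_\beta$. These sets are closed, and they decrease as $\beta$ increases. Let $\delta$ be a limit ordinal. If $\bigcap_{\beta<\delta} Z_{\beta,\delta} \neq \emptyset$, let $\G_\delta \supseteq \bigcup_{\beta<\delta} \G_\beta$ be a condition that locks the requirements of seeing each $T_{\delta,n}$ in each term from $\bigcup_{\beta<\delta} \mathcal{S}_\beta$. Otherwise let $\G_\delta = \bigcup_{\beta<\delta}\G_\beta$.

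Clearly $\U = \bigcup_{\alpha<\omega_1} \G_\alpha$ is a good ultrafilter. We first check that the locking at limit steps occurs on a club. Fix $\beta$, and take filters $\G^i \supseteq \G_\beta$ as in Lemma~\ref{lem:witness}. Every term in $\mathcal{S}_\beta$ is free for every member of $\overline{\G^i}$. Applying Lemma~\ref{lem:transfer} with $R = 1$ to all the $\G^i$ and taking cluster points, we find a club $C_\beta$ such that $Z_{\beta,\delta} \neq \emptyset$ for $\delta \in C_\beta$. If $\delta$ is a limit ordinal in the diagonal intersection of the $C_\beta$, then $\bigcap_{\beta<\delta} Z_{\beta,\delta} \neq \emptyset$ by compactness. Therefore:
\begin{itemize}
\item[$(\ddagger)$] If a term is secured by some $\G_\beta$, then for club many $\delta$, $\U$ sees every $T_{\delta,n}$ in it.
\end{itemize}

Now suppose that $\Y$ is free for $\U$ and that $R \in \RR$. Since $\U$ is good, the second alternative of Lemma~\ref{lem:secure} never holds for $\Y$. So some $\G_\beta$ secures $\Y$. By the tasks of the third kind for $\Y$ and $1-R$, there are $\gamma_0 < \gamma_1 < \dotsb$ such that each term $\Y[1-R,\gamma_j,m]$ is secured at some stage. Let $C$ be the intersection of the clubs given by $(\ddagger)$ for these countably many terms.

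Fix $\delta \in C$, $n \in \omega$ and a test $\tau$. By \eqref{eq:fresh}, there are $j$ and $m$ with $T_{\gamma_j,m} \subseteq S_\tau$. As $\U$ sees $T_{\delta,n}$ in $\Y[1-R,\gamma_j,m]$, every $B \in \U$ includes the stem of some $(s,w) \in \Y$ such that
\[
w \cap \ran R \subseteq T_{\delta,n} \qquad \text{and} \qquad w \cap \ker R \subseteq T_{\gamma_j,m} \subseteq S_\tau.
\]
Thus $\U$ sees $\Phi(R,\delta,n,\tau)$ in $\Y$, as required.
\end{proof}

\section{Consistency of $\fa^* < \fa$}\label{sec:model}

The Mathias--Prikry forcing $\MM(\U)$ consists of the pairs $(t,B) \in \fin \times \U$ such that every element of $B$ is above every element of $t$. The order is given by $(t',B') \leq (t,B)$ if $t \subseteq t'$, $t' \setminus t \subseteq B$ and $B' \subseteq B$. This poset is $\sigma$-centered, and it adds an infinite set that is almost included in every member of $\U$.

\begin{Lemma}\label{lem:successor}
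In a ccc extension of $\V$ satisfying $\CH$ and $(\star)$, let $\A$ be a MAD family and let $\U$ be as in Theorem~\ref{thm:ultrafilter}. Then $\MM(\U)$ preserves $(\star)$ and forces that $\A$ is not maximal.
\end{Lemma}

\begin{proof}
The generic set is almost disjoint from every member of $\A$, because $\U$ is good.

Fix $R \in \RR$ and a name $\mathring{X}$ for a free set. We may assume that its freeness is forced by the trivial condition. For $t \in \fin$, let $\Y_t$ be the set of pairs $(s,w)$ such that $s$ lies above $t$ and $(t \cup s, B) \forces w \in \mathring{X}$ for some $B \in \U$. Conditions with the same first coordinate are compatible. Hence, for any $\Phi \subseteq D$,
\[
\forces \exists w \in \mathring{X}\ (w \subseteq \Phi) \quad \Longleftrightarrow \quad \U \text{ sees } \Phi \text{ in every } \Y_t.
\]
In particular, each $\Y_t$ is free for $\U$. Let $C$ be the intersection of the clubs that Theorem~\ref{thm:ultrafilter} provides for $R$ and the terms $\Y_t$. For $\delta \in C$, the ultrafilter $\U$ sees every $\Phi(R,\delta,n,\tau)$ in every $\Y_t$. By the displayed equivalence, $\mathring{X}[R,\delta,n]$ is forced to be free for all $n$.
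\end{proof}

\begin{Lemma}\label{lem:limit}
Let $\lambda$ be a limit ordinal, and let $\langle \PP_\alpha : \alpha \leq \lambda \rangle \in \V$ be a finite support iteration of ccc posets. If every $\PP_\alpha$, $\alpha < \lambda$, forces $(\star)$, then so does $\PP_\lambda$.
\end{Lemma}

\begin{proof}
If $\lambda$ has uncountable cofinality, every subset of $[D]^{<\omega}$ appears at an earlier stage. Freeness is absolute and clubs remain clubs, so we are done.

Otherwise let $\langle \lambda_k : k \in \omega\rangle$ be cofinal in $\lambda$. Fix $R \in \RR$ and a name $\mathring{X}$ that is forced to be free. In the extension by $\PP_{\lambda_k}$, let $X_k$ be the set of all $w$ such that some condition in the quotient of $\PP_\lambda$ forces $w \in \mathring{X}$. This set is free. By $(\star)$ and the ccc, there is a club $C_k \in \V$ such that $\PP_{\lambda_k}$ forces $X_k[R,\delta,n]$ to be free for all $\delta \in C_k$ and all $n$.

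Fix $\delta \in \bigcap_k C_k$, an integer $n$, a test $\tau$ and a condition $p \in \PP_\lambda$. Choose $k$ with $p \in \PP_{\lambda_k}$. In an extension by a $\PP_{\lambda_k}$-generic filter containing $p$, some $w \in X_k$ is included in $\Phi(R,\delta,n,\tau)$. So some extension of $p$ in $\PP_\lambda$ forces that this $w$ belongs to $\mathring{X}$. By density, $\mathring{X}[R,\delta,n]$ is forced to be free.
\end{proof}

\begin{Theorem}\label{thm:main}
It is consistent that $\fb = \fa^* = \aleph_1$ and $\fa = \fs = \fc = \aleph_2$.
\end{Theorem}

\begin{proof}
Let $\V$ satisfy GCH. Perform a finite support iteration of length $\omega_2$ whose iterands are posets $\MM(\U)$ as in Lemma~\ref{lem:successor}. Each iterand has size $\aleph_1$, so $\CH$ holds at all intermediate stages. By Lemmas~\ref{lem:successor} and~\ref{lem:limit}, $(\star)$ holds at every stage, including the last. Using the standard bookkeeping, we arrange that every a.d.\ family of size $\aleph_1$ in the final model is considered at some stage after it has appeared. If it is maximal at that stage, we destroy it; if not, we treat any other MAD family.

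The final model thus satisfies $\fa = \fc = \aleph_2$. It satisfies $\fs = \aleph_2$ because each iterand adds a set that is not split by any set from the preceding model. By Lemma~\ref{lem:maximal}, $\{p_\alpha : \alpha < \omega_1\}$ is still maximal, so $\fa^* = \aleph_1$.

Finally, trim the projections $p_n$, $n \in \omega$, and let $\langle b_{n,k} : k \in \omega \rangle$ be the basis of $p'_n$. For $\alpha < \omega_1$, choose $f_\alpha \in \omega^\omega$ such that $p_\alpha b_{n,k} = 0$ whenever $n \neq \alpha$ and $k \geq f_\alpha(n)$. If some $f$ eventually dominated every $f_\alpha$, then the projection onto the closed span of $\{b_{n,f(n)} : n \in \omega\}$ would be almost orthogonal to every $p_\alpha$. Hence $\fb = \aleph_1$.
\end{proof}

\section{The density zero ideal}\label{sec:density}

Let $I_n = [2^n, 2^{n+1})$. A set $y \subseteq \omega$ belongs to $\Z$ if and only if $|y \cap I_n|/2^n \to 0$. Sets of positive upper density can be divided much as vectors can, and this is all that our argument needs.

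\begin{Theorem}\label{thm:density}
It is consistent that $\bar{\fa}(\Z) = \aleph_1$ and $\fa = \fc = \aleph_2$.
\end{Theorem}

\begin{proof}
We give the notation of Section~\ref{sec:family} a new meaning. Let $D = \fin$, and for $v \subseteq \omega$ put
\[
\|v\| = \sup_n |v \cap I_n|/2^n.
\]
This function is monotone and subadditive. The distance between $u$ and $v$ is $\|u \mathbin{\triangle} v\|$, and sums are replaced by unions. A \emph{projection} is now a set $R \subseteq \omega$. We read $Rv$ as $R \cap v$, $v - Rv$ as $v \setminus R$, and $1 - R$ as $\omega \setminus R$. Accordingly $\ran R = [R]^{<\omega}$ and $\ker R = [\omega \setminus R]^{<\omega}$. Orthogonal means disjoint, compact means finite, and $Q_n = \{0,\dotsc,n-1\}$. A block family is an a.d.\ family of sets $p_\alpha \notin \Z$, and $r_{E,n} = Q_n \cup \bigcup_{\alpha \in E} p_\alpha$. Then \eqref{eq:compact} and \eqref{eq:fresh} remain true, and we take over the definitions of freeness, $(\star)$, terms and divisions.

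The Hilbert space structure was used only in Lemmas~\ref{lem:ground}, \ref{lem:maximal} and~\ref{lem:division}, and in the computation of $\fb$, which we do not need here. The other proofs use only \eqref{eq:compact}, \eqref{eq:fresh}, the triangle inequality, and the fact that $p_\alpha r_E$ is compact for $\alpha \notin E$. So it suffices to reprove these three lemmas.

For Lemma~\ref{lem:ground}, let the only member of $\LL_0$ be $\{\{I_n\} : n \in \omega\}$. At step $k$ of stage $\delta$, choose $n_k$, $r$ and $w_k$ as before, and put
\[
q_k = \bigcup \{v \setminus r : v \in w_k \text{ and } v \subseteq R\}.
\]
Let $p_\delta = \bigcup_k q_k$. It is almost disjoint from the earlier $p_\alpha$. For $v \in w_k$, we have $\|v \setminus p_\delta\| \leq 2^{-k}$ if $v \subseteq R$, and $\|v \cap p_\delta\| \leq \|v \cap Q_{n_k}\| \leq 2^{-k}$ if $v \cap R = \emptyset$. Applied to the member of $\LL_0$ and $R = \omega$, this shows that $p_\delta \notin \Z$. The rest of that proof is unchanged.

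For Lemma~\ref{lem:maximal}, suppose that $y \notin \Z$ and $y \cap p_\alpha \in \Z$ for all $\alpha$. There are $\varepsilon > 0$ and an infinite set $M$ such that $\|y \cap I_n\| \geq \varepsilon$ for $n \in M$. The set $\{\{y \cap I_n\} : n \in M\}$ is free. By $(\star)$, there are $\delta$ and $n_m \in M$ such that $y \cap I_{n_m} \in T_{\delta,m}$ for all $m$. Then $n_m \to \infty$, and $\|y \cap p_\delta \cap I_{n_m}\| \geq \varepsilon - 2^{-m}$. This contradicts $y \cap p_\delta \in \Z$. So $(\star)$ implies that the $p_\alpha$ form a maximal antichain in $\mathcal{P}(\omega)/\Z$.

For Lemma~\ref{lem:division}, let $N \geq 1/\eta$ be a power of $2$, and let $R_k$ be the residue class of $k$ modulo $N$. Let $\Y'$ consist of the pairs
\[
\bigl(s, \{(v \setminus Q_N) \cap R_k : v \in w,\ k < N\}\bigr),
\]
where $(s,w) \in \Y$ and $\|v \cap Q_N\| \leq \eta$ for all $v \in w$. Since $\|R_k \setminus Q_N\| = 1/N$, this is an $\eta$-division of $\Y$. Each $S_\tau$ is closed under subsets, so $\Y'$ is free for any ultrafilter for which $\Y$ is free.

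The iteration in the proof of Theorem~\ref{thm:main}, carried out for the present family, now gives the desired model.
\end{proof}

\section{Open problems}

Our argument does not apply to the opposite inequality.

\begin{Question}
Is $\fa < \fa^*$ consistent?
\end{Question}

A negative answer would match the inequality $\bar{\fa}(\Z) \leq \fa$ of Farkas and Soukup. Theorems~\ref{thm:main} and~\ref{thm:density} have nearly the same proof, and we know of no model in which the two cardinals they concern are different.

\begin{Question}
Is $\fa^* = \bar{\fa}(\Z)$?
\end{Question}

Finally, the construction of the ultrafilter uses $\CH$ at each intermediate stage, and this limits the size of the gap.

\begin{Question}
Is $\fa^* = \aleph_1$ consistent with $\fa > \aleph_2$?
\end{Question}

\end{document}
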